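\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tR}{\widetilde{\mathcal{R}}}
\newcommand{\Heis}{\mathrm{Heis}}

\title{\bf Finite Heisenberg Groups in General Orbifold Quivers\\ and Their Seiberg Duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite Heisenberg symmetry of an orbifold quiver gauge theory is known to pass to its Seiberg duals, but the symmetry itself has been constructed for toric quivers and for particular non-toric examples. We prove that it exists for every anomaly-free $\Z_q$ orbifold of every quiver with special unitary gauge groups. The shift always has a partner rephasing such that their commutator is central and has order exactly $q$, and the resulting group acts faithfully in every Seiberg phase. It is $\Heis(\Z_q\times\Z_q)$ whenever $q$ is prime to the torsion in the cokernel of the parent adjacency matrix. The proof gives the phases explicitly and extends to all abelian and to split non-abelian orbifold groups. For square-free $q$ we also drop the anomaly assumption and express the maximal order of the commutator through a determinant. Finally, we show that the expected Heisenberg group is absent for a non-split orbifold of $\C^3$, and for a $\Z_4$ quotient of the conifold whose shift is a Seiberg self-duality that is manifest in no phase.
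\end{abstract}

\section{Introduction}

Gukov, Rangamani and Witten \cite{grw} found that the gauge theory of D3-branes at $\C^3/\Z_3$ has a non-abelian discrete symmetry. Burrington, Liu and Pando Zayas \cite{blp1} found the same structure in families of $\Z_q$ orbifolds of $\C^3$, the conifold and the cones over $Y^{p,p'}$. A shift $A$ of the nodes and two rephasings $B,C$ of the arrows obey, up to gauge transformations,
\begin{equation}\label{heis}
AB=BAC,\qquad AC=CA,\qquad BC=CB,\qquad A^q=B^q=C^q=1 .
\end{equation}
These relations define the group $\Heis(\Z_q\times\Z_q)$ of order $q^3$. In the string dual they say that the charges of wrapped F-strings and D-strings fail to commute, by a D3-brane charge.

Seiberg duality \cite{sd} usually destroys the symmetry of the quiver diagram. Burrington, Liu, Mahato and Pando Zayas \cite{blmp} showed that the relations (\ref{heis}) nevertheless survive on the space of dual phases. Their result assumes a symmetric phase in which the clock generator $B$ has already been found.

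The most general construction of $B$ known to us is that of Garc\'ia-Valdecasas, Mininno and Uranga \cite{gmu}. It treats cyclic orbifolds of toric theories by means of the dimer diagram. Outside the toric class, \cite{blp3} worked out examples of $\C^3/\Gamma$ and proposed that every finite $\Gamma\subset SU(3)$ gives one Heisenberg group for each cyclic factor of its abelianization. The general existence of the clock generators was left open there.

Here we prove existence without using any geometry. We also determine the order of $C$, which matters because (\ref{heis}) is satisfied trivially by $B=C=1$. We establish the following.

\medskip
{\it Take any quiver gauge theory with gauge group $\prod_i SU(Nn_i)$ and form a connected orbifold by a $\Z_q$ flavor symmetry that is anomaly free for every $N$. Then there is an anomaly-free rephasing $B$ whose commutator $C$ with the shift $A$ commutes with both and has order exactly $q$. The group generated by $A$ and $B$ acts faithfully in every Seiberg dual phase. It is isomorphic to $\Heis(\Z_q\times\Z_q)$ if $q$ is prime to the order of the torsion in the cokernel of the parent adjacency matrix.}
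\medskip

The parent need not be toric or conformal, its ranks need not be equal, and its superpotential plays no role. For all these theories the conclusion of \cite{blmp} thus becomes unconditional.

Our ansatz for $B$, in which the phases of the arrows grow linearly from cell to cell, follows \cite{blp1,gmu}. The new point is that it can always be solved. The anomaly conditions reduce to as many linear equations as there are unknowns, and the antisymmetry of the adjacency matrix turns one of them into an identity.

Section \ref{general} contains the proof. It also gives a necessary and sufficient condition for square-free $q$ with no anomaly assumption, and the extension to other orbifold groups. In section \ref{examples} we recover two examples of \cite{blmp}, give a new non-toric family, and show that the hypotheses cannot simply be dropped. In particular we give a counterexample to the general proposal of \cite{blp3}, and a shift that has no symmetric phase. Section \ref{conclusion} lists what remains open.

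\section{Rephasings, shifts and Seiberg duality}\label{general}

We first describe the group of all anomaly-free nodal rephasings modulo gauge transformations, and show that Seiberg duality preserves it. Questions about the Heisenberg group can then be answered in any one phase. We answer them in the orbifold phase, in terms of three matrices attached to the parent quiver.

\subsection{The group of rephasings}

Consider a connected quiver with gauge group $\prod_i SU(N_i)$, $N_i\geq2$, with $b_{ij}$ arrows from $i$ to $j$, and with a superpotential built from closed loops. Write $N_i=Nn_i$, where the $n_i$ have no common factor. The adjacency matrix is $a=b-b^T$, and we impose the gauge anomaly condition $an=0$. We use the notation $\T=\R/\Z$.

A real vector $\theta$ defines a rephasing of the arrows $\Phi_{ij}$ from $i$ to $j$,
\begin{equation}\label{rephase}
\Phi_{ij}\to \exp\Big[2\pi i\Big(\frac{\theta_j}{N_j}-\frac{\theta_i}{N_i}\Big)\Big]\Phi_{ij},
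\end{equation}
which preserves every closed loop. In a unit instanton background at node $i$, each arrow between $i$ and $j$ has $N_j$ zero modes. The phase of the measure, divided by $2\pi$, is therefore
\begin{equation}\label{measure}
\sum_j a_{ij}N_j\Big(\frac{\theta_j}{N_j}-\frac{\theta_i}{N_i}\Big)=(a\theta)_i .
\end{equation}
So (\ref{rephase}) is anomaly free exactly when $a\theta$ is integral, as in \cite{blmp}.

Integral vectors $\theta$ give central gauge transformations, and real multiples of $n$ act trivially. Conversely, suppose that (\ref{rephase}) agrees with a gauge transformation $(g_i)$. Then the matrices $e^{2\pi i\theta_i/N_i}g_i^{-1}$ act trivially on all arrows. Since the quiver is connected, they all equal one scalar $e^{2\pi i t}$. Their determinants give $\theta_i\equiv tN_i$ modulo integers. The group of anomaly-free rephasings modulo gauge transformations is thus
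\begin{equation}\label{group}
\cR=\tR/\T n,\qquad \tR=\{\theta\in\T^{\rm nodes}: a\theta=0\}.
\end{equation}
All the arguments below use only this description.

Let $A$ be a symmetry with $A^q=1$ that permutes the nodes. If $B$ is the rephasing given by $\theta$, then $ABA^{-1}$ is given by the permuted vector $\sigma\theta$. With $\Delta=\sigma-1$, the commutator $C=ABA^{-1}B^{-1}$ is given by $\Delta\theta$. It always commutes with $B$. It commutes with $A$ exactly when
\begin{equation}\label{central}
\Delta^2\theta\in\T n,
\end{equation}
and we then call it a {\it central commutator}. In this case
\begin{equation}\label{conj}
AB=BAC,\qquad A^jBA^{-j}=BC^j,
\end{equation}
so $C^q=1$. The central commutators form a subgroup of $\cR$. We denote by $d(A)$ its exponent, which is the largest order of a central commutator and divides $q$.

We call $B$ a {\it clock generator} if $C$ is a central commutator of order exactly $q$. An element $A^uB^vC^w$ then commutes with both $A$ and $B$ only if $q$ divides $u$ and $v$. Hence the group generated by $A$ and $B$ is a central extension of $\Z_q\times\Z_q$ with non-degenerate commutator, and its center is generated by $C$ and $B^q$.

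\subsection{Rephasings under Seiberg duality}\label{duality}

Dualize a node $k$ that carries no adjoint field, assuming that the dual rank is at least two. The arrows at $k$ are reversed and mesons are added, so that for $i,j\neq k$
\begin{equation}
\hat a_{ik}=-a_{ik},\qquad \hat a_{ij}=a_{ij}+b_{ik}b_{kj}-b_{jk}b_{ki}.
\end{equation}
Integrating out massive pairs does not change $\hat a$. A rephasing is mapped by the same rule as the ranks,
\begin{equation}\label{mutate}
\hat\theta_k=\sum_j b_{kj}\theta_j-\theta_k,\qquad \hat\theta_i=\theta_i\quad(i\neq k).
\end{equation}
This gives each baryon the same phase as the dual baryon built from the complementary flavors. The rule appears in \cite{blmp}, and it is the mutation rule for gradings of cluster algebras \cite{grab}. We include the short proof of the property that we need.

\begin{lemma}\label{mut}
The map (\ref{mutate}) induces isomorphisms between the groups $\tR$, and between the groups $\cR$, of the two phases.
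\end{lemma}

\begin{proof}
Put $S_+=\sum_jb_{kj}\theta_j$ and $S_-=\sum_jb_{jk}\theta_j$, so that $(a\theta)_k=S_+-S_-$. Then $(\hat a\hat\theta)_k=-(a\theta)_k$, and for $i\ne k$
\begin{equation}
(\hat a\hat\theta)_i=(a\theta)_i+b_{ik}S_+-b_{ki}S_--a_{ik}S_+=(a\theta)_i+b_{ki}(a\theta)_k .
\end{equation}
Thus $\hat a\hat\theta$ is integral if and only if $a\theta$ is. The map (\ref{mutate}) is an integer matrix with square one, and it sends $n$ to $\hat n$.
\end{proof}

Let $S$ be any chain of dualities starting from a symmetric phase. Following \cite{blmp}, the shift in the final phase is $SAS^{-1}$. It is a {\it self-duality} of that phase, meaning a composite of Seiberg dualities and relabelings that returns the same theory.

By Lemma \ref{mut}, $S$ identifies the whole group $\cR\rtimes\langle A\rangle$ with its counterpart in the final phase. Hence $d(A)$ is the same in all phases, and clock generators go to clock generators. No element of the group generated by $A$ and a clock generator becomes trivial. Those that contain a non-trivial power of $A$ fail to commute with $B$, and the others, apart from the identity, are rephasings that are not gauge transformations. This is the sense in which the action is faithful in each phase.

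\subsection{Orbifold quivers}

Let the parent quiver have $\nu$ nodes and ranks $Nn_i$, and let $\Z_q$ act on its arrows with charges $w_\alpha$, preserving the superpotential. The orbifold has nodes $(i,g)$ with $g\in\Z_q$ and ranks $Nn_i$. An arrow $\alpha:i\to j$ gives arrows $(i,g)\to(j,g+w_\alpha)$. We regard a rephasing as a sequence of $\nu$-component vectors $\theta_g$, on which the shift acts by $(\sigma\theta)_g=\theta_{g+1}$. Every quiver with a $\Z_q$ symmetry acting freely on the nodes has this form, as one sees by choosing a node in each orbit.

Choose integer representatives of the $w_\alpha$, put $b^{(r)}_{ij}=\sum_{\alpha:i\to j}w_\alpha^r$, and define
\begin{equation}
a_0=b^{(0)}-b^{(0)T},\qquad a_1=b^{(1)}+b^{(1)T},\qquad a_2=b^{(2)}-b^{(2)T}.
\end{equation}
Here $a_0$ is the adjacency matrix of the parent. The matrices $a_0$ and $a_2$ are antisymmetric, while $a_1$ is symmetric with even diagonal. The adjacency matrix of the orbifold acts by
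\begin{equation}
(a\theta)_{i,g}=\sum_{\alpha:i\to j}\theta_{j,g+w_\alpha}-\sum_{\alpha:j\to i}\theta_{j,g-w_\alpha}.
\end{equation}
On a quadratic sequence this gives
\begin{equation}\label{taylor}
\theta_g=\tfrac12g^2x+gy+\psi\quad\Longrightarrow\quad
(a\theta)_g=a_0\theta_g+a_1(gx+y)+\tfrac12a_2x .
\end{equation}

Let $L$ be the lattice of integer null vectors of $a_0$, that is, of regular and fractional brane ranks. Let $L_\R$ be its real span. Any basis of $L$ extends to a basis of $\Z^\nu$. We fix a basis $\ell_0=n,\ell_1,\dots,\ell_m$. Let $T$ be the torsion subgroup of $\Z^\nu/a_0\Z^\nu$, which is familiar as the defect group of the associated five-dimensional theory \cite{dhmmz}. The Smith normal form of $a_0$ shows that the shift-invariant elements of $\tR$ form the group
\begin{equation}\label{V}
V=\{u\in\T^\nu:a_0u=0\}\cong (L_\R/L)\times T .
\end{equation}

\begin{lemma}\label{solve}
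Let $v\in\R^\nu$. There is a real vector $\psi$ with $a_0\psi+v\in\Z^\nu$ if and only if $\ell\cdot v\in\Z$ for all $\ell\in L$. If $v$ is rational, $\psi$ can be taken rational.
\end{lemma}

\begin{proof}
Necessity follows from $\ell\cdot a_0\psi=0$. Conversely, a basis of $L$ extends to one of $\Z^\nu$, so there is an integer vector $z$ with $\ell\cdot z=\ell\cdot v$ for all $\ell\in L$. Then $z-v$ is orthogonal to the kernel of the antisymmetric matrix $a_0$, and so lies in its image.
\end{proof}

We call the orbifold {\it anomaly free} if
\begin{equation}\label{O}
\ell\cdot a_1n\equiv0\pmod q\qquad\text{for all }\ell\in L .
\end{equation}
Indeed, the generator of $\Z_q$ multiplies the instanton measure at node $i$ of the parent by $\exp[2\pi iN(a_1n)_i/q]$. By (\ref{measure}) and Lemma \ref{solve}, condition (\ref{O}) says that a rephasing (\ref{rephase}) can cancel this phase for every $N$. It holds automatically if $\Z_q$ lies, up to such rephasings, in an anomaly-free $U(1)$. This includes the mesonic orbifolds of toric theories studied in \cite{gmu}.

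By (\ref{taylor}) with $x=0$ and $y=n/q$, condition (\ref{O}) is also equivalent to
\begin{equation}\label{Oinv}
\Delta\kappa=n/q\qquad\text{for some }\kappa\in\tR .
\end{equation}
This form makes sense in every Seiberg phase.

\subsection{General proof of the existence of the clock generator}

\begin{theorem}\label{main}
The shift $A$ of an anomaly-free $\Z_q$ orbifold has a clock generator $B$ of finite order. If $\gcd(q,|T|)=1$, then $B$ can be chosen so that $A$ and $B$ generate a group isomorphic to $\Heis(\Z_q\times\Z_q)$. With this choice the relations (\ref{heis}) hold for $(A,BA,C)$, and for odd $q$ they also hold for $(A,B,C)$. The same statements hold in every Seiberg dual phase.
\end{theorem}

\begin{proof}
{\it Step 1: the ansatz.} By (\ref{O}) and Lemma \ref{solve} there is a rational vector $\phi$ with
\begin{equation}\label{phi}
a_0\phi+\frac1q\,a_1n=z\in\Z^\nu .
\end{equation}
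Let $e$ be the positive integer such that, for $u\in\Z$,
\begin{equation}\label{e}
uq\phi\in\Z^\nu+L_\R\quad\Longleftrightarrow\quad e\mid u .
\end{equation}
Adding to $\phi$ a rational vector in $L_\R$ affects neither (\ref{phi}) nor (\ref{e}). We may therefore assume that $qe\phi$ is integral.

For integers $\lambda,c_1,\dots,c_m$, put $c=\sum_{r=1}^mc_r\ell_r$ and
\begin{equation}\label{ansatz}
\theta_g=\frac{\lambda e}{2q}\,g(g-q)\,n+g\Big(\lambda e\phi+\frac cq\Big)+\psi .
\end{equation}
The difference $\theta_{g+q}-\theta_g=\lambda eg\,n+\lambda qe\phi+c$ is integral. So (\ref{ansatz}) defines a $\T$-valued vector on the nodes of the orbifold.

\smallskip
{\it Step 2: anomaly cancellation.} Apply (\ref{taylor}) with
\begin{equation}
x=\frac{\lambda e}{q}\,n,\qquad y=\lambda e\Big(\phi-\frac n2\Big)+\frac cq .
\end{equation}
Using $a_0n=a_0c=0$ and (\ref{phi}), we find
\begin{equation}
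(a\theta)_g=g\lambda e\,z+a_0\psi+a_1y+\tfrac12a_2x .
\end{equation}
The first term is integral. By Lemma \ref{solve}, a rational $\psi$ makes the remainder integral if and only if
\begin{equation}\label{system}
\lambda f(\ell_s)+\ell_s\cdot a_1c\in q\Z,\qquad s=0,1,\dots,m,
\end{equation}
where
\begin{equation}\label{f}
f(\ell)=\ell\cdot a_1(qe\phi)+\frac e2\,\ell\cdot a_2n-\frac{qe}2\,\ell\cdot a_1n .
\end{equation}

We claim that the condition with $s=0$ holds identically. First, $n\cdot a_1c\in q\Z$ by (\ref{O}). Next consider the three terms of $f(n)$. By (\ref{phi}) and the antisymmetry of $a_0$, the first is
\begin{equation}\label{key}
qe\,\phi\cdot a_1n=q^2e\,\phi\cdot(z-a_0\phi)=q\,(qe\phi)\cdot z\in q\Z .
\end{equation}
The second vanishes because $a_2$ is antisymmetric. The third lies in $q\Z$ because $n\cdot a_1n$ is even. This proves the claim.

It is now enough to solve
\begin{equation}\label{reduced}
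\lambda f(\ell_s)+\sum_{r=1}^m(\ell_s\cdot a_1\ell_r)\,c_r=0,\qquad s=1,\dots,m .
\end{equation}
These are $m$ homogeneous equations with rational coefficients in $m+1$ unknowns. They have an integer solution with
\begin{equation}\label{prim}
\gcd(\lambda,c_1,\dots,c_m)=1 .
\end{equation}
We fix such a solution and let $B$ be the resulting anomaly-free rephasing. It has finite order because $\theta$ is rational.

\smallskip
{\it Step 3: the order of the commutator.} Modulo $\T n$, the vector $\Delta\theta$ is
\begin{equation}\label{C}
\gamma_g=\lambda e\Big(\frac gq\,n+\phi\Big)+\frac cq .
\end{equation}
Since $\Delta\gamma=\lambda en/q\in\T n$, the commutator $C$ is central, and $C^q=1$.

Suppose that $C^j=1$. Then there is a real $t$, independent of $g$, with $j\gamma_g\equiv tn$ modulo $\Z^\nu$. Compare $g=1$ with $g=0$. As the $n_i$ have no common factor, we get $j\lambda e=qu$ for an integer $u$. The equation at $g=0$ now reads
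\begin{equation}\label{gzero}
uq\phi+\frac jq\,c\equiv tn\pmod{\Z^\nu}.
\end{equation}
Hence $uq\phi\in\Z^\nu+L_\R$, and $e\mid u$ by (\ref{e}). It follows that $q\mid j\lambda$ and that $uq\phi$ is integral.

Equation (\ref{gzero}) then says that $jc/q-tn$ is integral. Since $n,\ell_1,\dots,\ell_m$ are part of a basis of $\Z^\nu$, we get $q\mid jc_r$ for every $r$. By (\ref{prim}), $q\mid j$. So $B$ is a clock generator.

\smallskip
{\it Step 4: the relations.} The element $(BA)^q$ is the rephasing given by $\sum_{j=0}^{q-1}\sigma^j\theta$, which lies in $V$. If $\gcd(q,|T|)=1$, then (\ref{V}) shows that this sum equals $qv$ for some $v\in V$. Replace $\theta$ by $\theta-v$. This leaves $C$ unchanged and gives $(BA)^q=1$.

The triple $(A,BA,C)$ now satisfies (\ref{heis}). By (\ref{conj}) we also have $(BA)^q=B^qC^{q(q-1)/2}$. Thus $B^q=1$ for odd $q$, and $B^q=C^{q/2}$ for even $q$.

The group generated by $A$ and $B$ is therefore a quotient of $\Heis(\Z_q\times\Z_q)$. Its center contains $C$ and has index $q^2$, so its order is at least $q^3$. Hence it is the whole Heisenberg group. The statement about dual phases follows from section \ref{duality}.
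\end{proof}

\subsection{A necessary and sufficient condition}

We now drop condition (\ref{O}), so that $A$ is any shift of order $q$ acting freely on the nodes. Define
\begin{equation}
\mathcal D=|T|\,\det\big(\ell_r\cdot a_1\ell_s\big)_{0\le r,s\le m}.
\end{equation}
Modulo $q$, this integer depends neither on the basis of $L$ nor on the representatives $w_\alpha$.

\begin{theorem}\label{criterion}
A prime $p\mid q$ divides $d(A)$ if and only if it divides $\mathcal D$. In particular, for square-free $q$,
\begin{equation}
d(A)=\gcd(q,\mathcal D)
\end{equation}
in every Seiberg phase, and a clock generator exists if and only if $q\mid\mathcal D$.
\end{theorem}

\begin{proof}
Let $K=V\cap\Delta\tR$. An element $u\in V$ lies in $K$ exactly when some sequence $\theta_g=gu+\psi$ is periodic and anomaly free. By (\ref{taylor}) and Lemma \ref{solve},
\begin{equation}
K=\{u\in V:\ qu=0,\ \ \ell_s\cdot a_1u=0\text{ in }\T\text{ for }s=0,\dots,m\}.
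\end{equation}
This is a finite group. Let $V_p$ and $K_p$ be the subgroups of $V$ and $K$ annihilated by $p$. Then $K_p$ is cut out of the $\Z_p$-vector space $V_p$ by $m+1$ linear equations.

If $p$ divides $|T|$, then $\dim V_p>m+1$ by (\ref{V}), so $K_p\ne0$. Otherwise $V_p=\frac1pL/L$, and $K_p$ is the null space modulo $p$ of the matrix $(\ell_r\cdot a_1\ell_s)$. Thus $K_p\ne0$ if and only if $p\mid\mathcal D$.

Suppose that $K_p\neq0$. If $K_p$ contains an element outside $\T n$, that element is a central commutator of order $p$. If it does not, then $n/p\in K_p$, which is condition (\ref{O}) modulo $p$. Theorem \ref{main} then applies to the $\Z_p$ orbifold with the same charges. Its clock generator is a sequence of period $p$, hence also of period $q$, and it gives a central commutator of order $p$.

Suppose instead that $K_p=0$, so that $j=|K|$ is prime to $p$. Let $\theta\in\tR$ satisfy (\ref{central}). Then $\Delta^2\theta\in K$, so $\Delta^2(j\theta)=0$. This gives $\Delta(j\theta)\in K$, and so $j^2\Delta\theta=0$. Every central commutator therefore has order prime to $p$.
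\end{proof}

If $L=\Z n$ and $T=0$, then $\mathcal D=n\cdot a_1n$. For such parents and square-free $q$, condition (\ref{O}) is necessary as well as sufficient.

In general $\mathcal D$ does not depend on which element of $L$ is used for the ranks. Adding shift-invariant fractional branes therefore does not change the set of primes dividing $d(A)$. It can change which rephasings are central. The element $\Delta\gamma=\lambda en/q$ need not be trivial for the new ranks, and it then plays the role of the extra generator found in cascading quivers in \cite{blp2}.

\subsection{Other orbifold groups}\label{other}

{\it Abelian groups.} Let the orbifold group be $H=\prod_r\Z_{q_r}$, with each factor satisfying (\ref{O}). The nodes are $(i,g_1,g_2,\dots)$, and there is a shift $A_r$ for each factor. Take the clock generator of the $\Z_{q_r}$ orbifold and extend it independently of the other $g_s$. This gives an anomaly-free rephasing $B_r$ with
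\begin{equation}\label{abelian}
A_rB_s=B_sA_r\,C_r^{\,\delta_{rs}} .
\end{equation}
Each $C_r$ commutes with all the shifts and has order exactly $q_r$. The group generated by the $A_r$ and $B_r$, divided by its center, is therefore $H\times H$. If $\gcd(q_r,|T|)=1$, the pair $A_r,B_r$ can be chosen to generate $\Heis(\Z_{q_r}\times\Z_{q_r})$.

\medskip
\noindent{\it Split non-abelian groups.} Let $\Gamma=\Gamma'\rtimes H$, with $\Gamma'$ any finite group and $H$ as above. Suppose that $\Gamma$ acts on the parent arrows from $i$ to $j$ in a representation $E_{ij}$. The orbifold has a node $(i,\rho)$ of rank $Nn_i\dim\rho$ for each irreducible representation $\rho$. The arrows leaving it are read from $E_{ij}\otimes\rho$, and the shifts are given by tensoring with one-dimensional representations \cite{blp3}.

Regard a rephasing as a family of homomorphisms $\theta_i:R(\Gamma)\to\T$ on the representation ring. The anomaly condition becomes
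\begin{equation}\label{repring}
\sum_j\theta_j\big((E_{ij}-E_{ji}^*)\,\rho\big)=0\qquad\text{for all }i\text{ and all }\rho\in R(\Gamma).
\end{equation}
Restriction $R(\Gamma)\to R(H)$ is a ring homomorphism that preserves dimensions. It is onto, because every character of $H$ extends to $\Gamma$. Composition with it therefore embeds $\tR$ of the $H$ orbifold into $\tR$ of the $\Gamma$ orbifold.

This embedding maps $\T n$ onto $\T n$ and commutes with the shifts by characters of $H$. Hence the group (\ref{abelian}) acts faithfully on the $\Gamma$ orbifold and on all its Seiberg duals.

For the parent $\C^3$ we have $a_0=0$, $T=0$ and $a_1=2(w_1+w_2+w_3)$, so the hypotheses hold for every abelian $H\subset SU(3)$. Thus, whenever $\Gamma\subset SU(3)$ splits over its abelianization, there are mutually commuting Heisenberg groups, one for each cyclic factor, as expected in \cite{blp3}.

\section{Heisenberg groups in toric and non-toric examples}\label{examples}

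\subsection{$Y^{2q,q}$}

We begin with a family that contains the quivers $Y^{4,2}$ and $Y^{6,3}$ of \cite{blmp}. The parent $Y^{2,1}$ has doublets $U_1:1\to2$, $U_2:2\to3$ and $U_3:3\to4$. It also has a singlet $Z:4\to1$ and singlets $3\to1$, $4\to2$ and $2\to3$. We give charge $1$ to $Z$, charge $-1$ to the singlet $2\to3$, and charge zero to the rest. Then
\begin{equation}
a_0=\begin{pmatrix}0&2&-1&-1\\-2&0&3&-1\\1&-3&0&2\\1&1&-2&0\end{pmatrix},\qquad
n=(1,1,1,1),\qquad \ell_1=(0,2,1,3),
\end{equation}
and $T=0$. The other two matrices act by
\begin{equation}
a_1v=(v_4,-v_3,-v_2,v_1),\qquad a_2v=(-v_4,v_3,-v_2,v_1).
\end{equation}

Equation (\ref{phi}) is solved by $q\phi=(-1,0,0,1)$, with $z=0$ and $e=1$. One finds $f(\ell_1)=-1$ and $\ell_1\cdot a_1\ell_1=-4$, so (\ref{reduced}) gives $(\lambda,c_1)=(4,-1)$. Modulo integers, the clock generator is
\begin{equation}
\theta_g=\frac1q\,\big(2g^2-4g,\ \ 2g^2-2g,\ \ 2g^2-g-1,\ \ 2g^2+g\big).
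\end{equation}
The commutator $C$ multiplies $(U_1,U_2,U_3,Z)$ by powers of $e^{2\pi i/qN}$ with exponents $(2,1,2,-1)$ modulo $q$. For $q=2$ and $q=3$ these are the central elements given in \cite{blmp} for the symmetric phases.

\subsection{$\C^3/\Z_2$ and $\C^3/\Z_{25}$}

These two quivers explain the qualifications on $B^q$ in Theorem \ref{main}. For $\C^3/\Z_2$ with weights $(1,1,0)$ we have $a=0$ and $\cR\cong\T$, on which $A$ acts by inversion. Hence $C=B^{-2}$, and a clock generator must have order four. For even $q$ it can thus be necessary to use $BA$ in place of $B$ in (\ref{heis}).

For $\C^3/\Z_{25}$ with weights $(1,1,-2)$ we have
\begin{equation}
a=-\sigma^{-2}(\sigma^2-1)(\sigma-1)^2 .
\end{equation}
Since $\sigma^2$ and $\sigma$ have the same invariants, the anomaly condition is $\Delta^3\theta=0$. Its solutions modulo constants are $\theta_g=\binom g2x+gy$ with $25x=25y=0$ in $\T$.

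Now regard this theory as a $\Z_5$ orbifold of $\C^3/\Z_5$, for which $T=\Z_5^2$. The shift is $\sigma^5$, and $\kappa_g=g/25$ satisfies (\ref{Oinv}). Modulo constants, $(\sigma^5-1)\theta$ is the sequence $5gx$. So clock generators exist, but all of them have order $25$. The condition $\gcd(q,|T|)=1$ cannot be omitted from the second part of the theorem.

\subsection{$\C^3/M_{16}$}

The splitting assumption of section \ref{other} cannot be omitted either. Let $\zeta=e^{2\pi i/8}$, and let $M_{16}$ be the group of order 16 generated by
\begin{equation}
r=\begin{pmatrix}\zeta&0\\0&-\zeta\end{pmatrix},\qquad s=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
Call this representation $U$. The character $\chi=(\det U)^{-1}$ has order four, and $U\oplus\chi$ embeds $M_{16}$ in $SU(3)$. The abelianization is $\Z_4\times\Z_2$. The proposal of \cite{blp3} therefore calls for a factor $\Heis(\Z_4\times\Z_4)$, generated by a shift of order four and a rephasing.

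The irreducible representations are eight characters $\eta$, together with $U$ and $U^*$. The central element $r^2$ acts as $i$ on $U$ and as $-i$ on $U^*$. Tensoring with $\eta$ thus fixes these two if $\eta(r^2)=1$, and exchanges them if $\eta(r^2)=-1$. With $\delta=\theta(U)-\theta(U^*)$, condition (\ref{repring}) at the node $\eta$ is
\begin{equation}
\theta(\chi\eta)-\theta(\chi^{-1}\eta)=-\eta(r^2)\,\delta .
\end{equation}
Replacing $\eta$ by $\chi^2\eta$ reverses the sign of the left side and preserves the right side. Hence $2\delta=0$, and $\theta(\chi^2\eta)-\theta(\eta)=\delta$ for every $\eta$. On $U$ and $U^*$ the corresponding difference is $0=2\delta$. So the shift $A$ by $\chi$ satisfies
\begin{equation}
\sigma^2\theta=\theta+\delta\,n\qquad\text{for all }\theta\in\tR .
\end{equation}

Thus $A^2$ commutes with every element of $\cR$, and (\ref{conj}) gives $d(A)\le2$. Every character of order four has square $\chi^2$, so the same holds for all shifts of order four. None of them has a clock generator, contrary to the proposal.

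\subsection{A $\Z_4$ quotient of the conifold}\label{conifold}

Consider a quiver with a node $0$ of rank $2N$ and four nodes of rank $N$, labeled $1,2,3,4$ modulo four. For odd $i$ and even $j$ there are $SU(2)$ doublets $P_i:i\to0$ and $R_j:0\to j$, and fields $X_{ji}:j\to i$. The field $X_{ji}$ is a symmetric tensor if $i=j+1$ and an antisymmetric tensor if $i=j-1$. The superpotential is
\begin{equation}\label{W}
W=\sum_{i=1,3}\ \sum_{j=2,4}{\rm tr}\,(X_{ji})_{\alpha\beta}P_i^\alpha R_j^\beta .
\end{equation}

This theory comes from the phase of the $\mathbb F_0$ quiver with superpotential ${\rm tr}\,X_{\alpha\beta}(P^\alpha R^\beta-P'^\beta R'^\alpha)$, see \cite{ffhh}. One projects by the involution $P\leftrightarrow P'$, $R\leftrightarrow R'$, $X_{\alpha\beta}\to-X_{\beta\alpha}$. The associated geometry is the quotient of the conifold $xy=zw$ by $(x,y,z,w)\to i\,(x,y,w,z)$. This is the exceptional hyperconifold of \cite{davies}, and the simplest of the twisted orbifolds left for future work in \cite{dms2}. Only the quiver and (\ref{W}) are used below.

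The equations defining $\tR$ are
\begin{gather}
2\theta_0=3\theta_1+\theta_3=\theta_1+3\theta_3=3\theta_2+\theta_4=\theta_2+3\theta_4,\nonumber\\
2(\theta_2+\theta_4-\theta_1-\theta_3)=0 .
\end{gather}
We use $n=(2;1,1,1,1)$ to set $\theta_1=0$. The solutions are then
\begin{equation}\label{uv}
(\theta_0;\theta_1,\theta_2,\theta_3,\theta_4)=\theta(u,v)=(v;\,0,\,u,\,2v,\,u+2v),\qquad 4u=4v=0 .
\end{equation}
So $\cR\cong\Z_4\times\Z_4$, and the kernel of $a$ is one-dimensional.

\subsubsection{Seiberg duals of the quotient}

Node $0$ has $4N$ flavors, so its dual again has rank $2N$. Each meson $P_iR_j$ splits into a symmetric and an antisymmetric tensor. The superpotential makes one of them massive together with $X_{ji}$. The meson that survives is symmetric for $j=i+1$ and antisymmetric for $j=i-1$. It couples to the dual quarks $j\to0$ and $0\to i$ exactly as in (\ref{W}).

The dual theory is therefore the original one, with the labels $1,\dots,4$ shifted by one. This defines a self-duality $A$. Its square is the manifest symmetry $(13)(24)$. By (\ref{mutate}) it acts on $\tR$ as
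\begin{equation}
\sigma\theta=(2\theta_2+2\theta_4-\theta_0;\ \theta_2,\theta_3,\theta_4,\theta_1).
\end{equation}
On the solutions (\ref{uv}) this gives
\begin{equation}\label{action}
\sigma\theta(u,v)=\theta(2v-u,\,2u-v)+u\,n,\qquad \sigma^2\theta(u,v)=\theta(u,v)+2v\,n .
\end{equation}
Thus $\sigma$ has order exactly four on $\tR$, and $\kappa=\theta(\frac14,\frac14)$ satisfies (\ref{Oinv}) with $q=4$. In these respects $A$ behaves like the shift of an anomaly-free orbifold. It differs in two others.

\medskip
{\it There is no clock generator.} On $\cR$, equation (\ref{action}) gives $\Delta(u,v)=(2u+2v,\,2u+2v)$. Hence $d(A)=2$. The group $\cR\rtimes\Z_4$ has order $64$, but its commutator subgroup has order two, so it is not $\Heis(\Z_4\times\Z_4)$.

\medskip
{\it The shift is manifest in no Seiberg phase.} Every phase has five nodes, and by Lemma \ref{mut} its adjacency matrix has a one-dimensional kernel. Suppose that in some phase $\sigma$ is induced by a permutation symmetry of the nodes. The order of this permutation is divisible by four, so it is a four-cycle with one fixed node $k$. The entries $a_{kj}$ then agree for all $j\ne k$, and $(an)_k=0$ forces them to vanish. The kernel now contains both $n$ and the unit vector at $k$, which is a contradiction.

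\medskip
The analysis of \cite{blmp} starts from a symmetric phase. For toric theories, torsion in the cokernel of $a$ can be traced to a quantum symmetry that is visible in a suitable phase \cite{dms1}. In the present example no such phase exists, and Seiberg duality is needed to define the shift at all.

\subsection{Orbifolds of the five-node quiver}

Finally we use the quiver of section \ref{conifold} as a non-toric parent with unequal ranks. It has $L=\Z n$ and $T=\Z_4^2$. Take $\Z_q\subset SU(2)$ with $q$ odd, so that the doublets have charges $\pm1$ and the symmetric tensors have charges $0,\pm2$. Then
\begin{equation}
a_1=0,\qquad a_2n=(0;-4,4,-4,4).
\end{equation}
The second vector is $-2$ times the column of $a_0$ belonging to node $0$. We may take $\phi=0$ and $e=\lambda=1$, and the generators $B$ and $C$ are given by
\begin{equation}
\theta_{i,g}=\frac1q\Big(\frac{g(g-q)}2\,n_i+\delta_{i0}\Big),\qquad \gamma_{i,g}=\frac{g\,n_i}{q}.
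\end{equation}
Here $q\theta$ is integral. With the shift, these generate $\Heis(\Z_q\times\Z_q)$, acting faithfully on a quiver with $5q$ nodes and on each of its Seiberg duals.

\section{Conclusion}\label{conclusion}

The Heisenberg symmetry of an orbifold quiver does not depend on toric geometry. For a shift acting freely on the nodes, it follows from the absence of an anomaly in the parent and the antisymmetry of the adjacency matrix. The commutator then has the full order $q$ in every Seiberg phase, and the clock generator is obtained from the linear system (\ref{reduced}), whose size does not grow with $q$.

Two cases remain open. For anomalous orbifolds with $q$ not square-free, Theorem \ref{criterion} determines only the prime divisors of $d(A)$. For shifts that fix nodes, beyond the split case, and for shifts that exist only as dualities, we have no general formula. Our examples show that $d(A)$ can then be smaller than $q$. It would be interesting to derive the value $d(A)=2$ for the $\Z_4$ quotient of the conifold from the charges of wrapped branes on its horizon.

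\end{document}
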